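\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries Broken Higher-Spin Currents of the\\ Three-Dimensional Vector Model at Order $1/N^3$}

\bigskip
{\bf Abstract}
\end{center}
\begin{quotation}\noindent
The anomalous dimensions of all non-singlet higher-spin currents of the $3d$ critical $O(N)$ model are computed at order $1/N^3$, one order beyond the known results. The answer is a closed expression in finite sums, valid for every spin. It includes the scalar of the symmetric family, which controls quadratic anisotropy. Catalan's constant and the Dirichlet value $\beta(4)$ appear for the first time at this order.
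\end{quotation}

\tableofcontents

\section{Introduction}

At $N=\infty$ the critical $O(N)$ model has a conserved current of every spin. At finite $N$ almost all of them acquire anomalous dimensions $\gamma_s$, which measure the breaking of higher-spin (HS) symmetry and give masses to the dual fields in $AdS_4$.

The leading $\gamma_s$ are due to Wilson and Kogut in $4-\epsilon$ dimensions and to Lang and R\"uhl \cite{LR} at large $N$. Skvortsov \cite{Sk} derived them from multiplet recombination, see also \cite{GK}. His large-$N$ result concerns the non-singlet currents and in $d=3$ reads
\begin{equation}\label{LO}
\gamma_s=\frac{32}{3\pi^2N}\,\frac{s^2-1}{4s^2-1}\,.
\end{equation}
The $\epsilon$-expansion is known at four loops \cite{eps4} and has recently reached five \cite{eps5}. The large-$N$ expansion works directly in $d=3$, but it stops at $1/N^2$. That order was obtained for non-singlet currents in \cite{DM}, for the symmetric scalar in \cite{Gr} and for singlet currents in \cite{MSS}; a bootstrap derivation is in \cite{AHL}. To our knowledge the only dimension of the model known at $1/N^3$ is that of the spin field \cite{VPH}.

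In this paper we extend \eqref{LO} to order $1/N^3$ for all $s\ge0$. Even spins are symmetric traceless tensors of $O(N)$, and odd spins are antisymmetric. The main result is \eqref{main}--\eqref{R3}. For example, the lowest symmetric operator has
\begin{equation}\label{DT}
\Delta=1+\frac{1.08076}{N}-\frac{0.19467}{N^2}-\frac{5.4938}{N^3}+O(N^{-4})\,.
\end{equation}
We use two standard tools: the conformal skeleton expansion \cite{PM,VPH} and the Lorentzian inversion formula \cite{CH}. The new ingredient is \eqref{master}, which reduces the contribution of any power-like kernel to a one-dimensional integral. Singlet currents and $d\ne3$ are not treated.

The paper is organized as follows. In Section \ref{sec:eq} we write the equation for $\gamma_s$ and list the graphs. Their eigenvalues are found in Section \ref{sec:eig}. Section \ref{sec:res} contains the anomalous dimensions, the checks and the $AdS$ masses. The integrals are evaluated in the Appendices.

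\section{Equation for the Anomalous Dimensions}\label{sec:eq}

\subsection{Skeleton Expansion}

\paragraph{Input.} The fields $\phi^i$ and $\sigma$ have unit-normalized propagators $D_\phi$, $D_\sigma$. We set $n=4/(\pi^2N)$ and
\[
U=|x_{12}||x_{34}|,\quad V=|x_{14}||x_{23}|,\quad W=|x_{13}||x_{24}|,
\]
so that $u=z\bar z=U^2/W^2$ and $v=(1-z)(1-\bar z)=V^2/W^2$. Three published facts are used.

First, the exponents $\eta=2\Delta_\phi-1$ and $\kappa=2\Delta_\phi+\Delta_\sigma-3$ are \cite{VPH}
\begin{equation}\label{input}
\begin{aligned}
\eta&=\tfrac23n-\tfrac{32}{27}n^2-\left(\tfrac{3188}{243}+\tfrac{61}{81}\pi^2-\tfrac43\pi^2\log2+14\zeta_3\right)n^3+O(n^4),\\
\kappa&=-2n-2\pi^2n^2+O(n^3).
\end{aligned}
\end{equation}
Second, the leading coefficient $C_{\sigma\sigma\sigma}$ of $\av{\sigma\sigma\sigma}$ vanishes in $d=3$ \cite{Pe}. Third, the leading connected four-point function of $\sigma$ is that of $\bar\psi\psi$ for free fermions \cite{TZ}:
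\begin{equation}\label{ssss}
N\av{\sigma\sigma\sigma\sigma}=\frac{W^2-U^2-V^2}{U^3V^3}+\frac{U^2-V^2-W^2}{V^3W^3}+\frac{V^2-U^2-W^2}{U^3W^3}\,.
\end{equation}

\paragraph{Eigenvalue problem.} In the non-singlet channel there are two open $\phi$-lines, $1\to4$ and $2\to3$. Let $\mathcal K$ be the amputated two-particle irreducible kernel. Take an operator of spin $s$ and dimension $s+1+\gamma_s$, placed at infinity. Its three-point function with $\phi\phi$ is
\[
\Psi(x_{12})=(\xi\cdot x_{12})^s|x_{12}|^{2\chi},\qquad \xi^2=0,\qquad \chi=\tfrac12(\gamma_s-\eta).
\]
Conformal symmetry defines a number $\Lambda$ by
\begin{equation}
\int d^3x_3\,d^3x_4\,\mathcal K\,\Psi(x_{43})=\frac{\Lambda}{4\pi^2}\,|x_{12}|^{4\Delta_\phi-6}\,\Psi(x_{12})\,.
\end{equation}
Attaching two propagators by the chain rule restores $\Psi$, with the factor
\[
\mathcal G=\pi^3\,\frac{\Gamma(\frac32-\Delta_\phi)^2}{\Gamma(\Delta_\phi)^2}\,
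\frac{\Gamma(s+2\Delta_\phi+\chi-\frac32)\,\Gamma(-\chi)}{\Gamma(3-2\Delta_\phi-\chi)\,\Gamma(s+\frac32+\chi)}\,.
\]
The spectrum is given by $\mathcal G\Lambda=4\pi^2$. Expanding the Gamma functions, we get
\begin{equation}\label{BS}
\Pi\equiv(\eta-\gamma_s)(2-\eta-\gamma_s)(2s-1+\gamma_s+\eta)(2s+1+\gamma_s-\eta)=4e^{\eta\Theta}\Lambda+O(n^4),
\end{equation}
where
\begin{align*}
\Theta&=\psi\left(s+\tfrac{1+\gamma_s}2\right)+\psi\left(1-\tfrac{\gamma_s}2\right)-\psi(\tfrac12)-\psi(1)\\
&=S+\tfrac12\gamma_s\left(2\zeta_2-S^{(2)}\right)+O(n^2),\\
S^{(k)}_s&=\sum_{i=1}^s(i-\tfrac12)^{-k},\qquad S=S^{(1)}.
\end{align*}
A spin-independent factor $1+O(n^2)$ has been absorbed into the amplitude $\rho$ introduced next.

\paragraph{Vertices.} The kernel is built from full propagators and full $\phi\phi\sigma$ vertices. With one $\phi$-leg amputated, the vertex is
\begin{equation}\label{vertex}
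Z\,D_\phi(x_{14})D_\sigma(x_{13})\left(|x_{13}||x_{14}|/|x_{34}|\right)^{\kappa}.
\end{equation}
With all legs amputated it is $Z$ times the local vertex, plus $O(\kappa)$. Hence, to first order in $\kappa$, the vertices can be dressed one at a time, as in \cite{DM}. The amplitude $\rho=4\pi^2Z^2=n+O(n^2)$ will be fixed by conservation of the $O(N)$ current.

\subsection{Exchange and Crossed Box}

\paragraph{One-$\sigma$ exchange.} This graph is needed to relative order $n^2$. If only one vertex is dressed, all integrals are chains. The local result is then multiplied by $F_s(\gamma_s)/F_0(\eta)$, where
\[
F_s(\gamma)=\frac{\Gamma(s+\frac{1+\gamma-\kappa}2)\,\Gamma(1-\frac\gamma2)}{\Gamma(s+\frac{1+\gamma}2)\,\Gamma(1-\frac{\gamma-\kappa}2)}\,.
\]
Two vertices thus give $e^{-\kappa\Theta}$, up to a constant and terms of order $\kappa^2$.

The $\kappa^2$ terms can be computed at $\eta=\chi=0$. With its legs attached, the graph is the crossed-channel conformal partial wave of a scalar of dimension $2+\kappa$. Its $\log z$ coefficient is proportional to $y^{1/2}{}_2F_1(1+\frac\kappa2,\frac{1-\kappa}2;\frac32;-y)$, with $y=\bar z/(1-\bar z)$. Expanding each power of $y$ in collinear blocks shows that the eigenvalue is proportional to
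\[
w_s=(1-4s^2)\,{}_4F_3\left(-s,s,1+\tfrac\kappa2,\tfrac{1-\kappa}2;\tfrac12,\tfrac12,\tfrac32;1\right).
\]
This is a Wilson polynomial. Its recurrence is
\[
w_{s+1}-2w_s+w_{s-1}=\frac{\kappa(1+\kappa)}{s^2-\frac14}\,w_s,\qquad w_0=1,\quad w_{-1}=w_1,
\]
with solution $w_s=1-\kappa S+\kappa^2(\frac12S^2-sS^{(2)})+O(\kappa^3)$. Therefore
\begin{equation}\label{L1}
\Lambda_1=\rho\,\exp\left(-\kappa\Theta-\kappa^2sS^{(2)}\right)+O(n^4).
\end{equation}

\paragraph{Crossed box.} This is the only graph of order $n^2$, and it is needed to relative order $n$. Applying \eqref{vertex} at its four corners gives $Z^4U^{-2\kappa}V^{2\kappa-2\Delta_\phi}W^{2\kappa-2\Delta_\sigma}$. Hence
\begin{equation}\label{L2}
\Lambda_2=\rho^2\,\mathcal J(\kappa-\chi,\Delta_\phi-\kappa,\Delta_\sigma-\kappa)+O(n^4),
\end{equation}
where
\[
\mathcal J(a,b,c)=\frac1{4\pi^2}\int\frac{d^3x_3\,d^3x_4}{U^{2a}V^{2b}W^{2c}}\,\frac{(\xi\cdot x_{43})^s}{(\xi\cdot x_{12})^s}\,\bigg|_{|x_{12}|=1}.
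\]

\subsection{Third-Order Graphs}

A graph with $N_\sigma$ $\sigma$-lines and $N_\ell$ closed loops is of order $N^{N_\ell-N_\sigma}$. Skeletons contain no self-energy or $\phi\phi\sigma$ subgraphs. For $N_\sigma-N_\ell=3$ this leaves the following.
\begin{itemize}
\item[(a)] Three rungs in the order $231$ or $312$ (two equal graphs).
\item[(b)] Three rungs in the order $321$. The other three orders are reducible.
\item[(c)] Two rungs, parallel or crossed, and a $\sigma$-line that spans both their ends on one of the open lines (two choices of line).
\item[(d)] Two $\sigma$-legs on each open line, joined by $\av{\sigma\sigma\sigma\sigma}$. The one-$\sigma$ exchange between the lines is omitted, being part of $\Lambda_1$.
\item[(e)] A $\phi$-triangle and one rung, which ends between two legs of the triangle.
\end{itemize}
Graph (e) is proportional to $C_{\sigma\sigma\sigma}\,\mathcal J(1,\frac12,1)$. The integral is finite, see \eqref{kite}, so (e) vanishes. The part omitted in (d) is proportional to $C_{\sigma\sigma\sigma}^2$, and a remainder supported at $x_{14}=x_{23}=0$ would only redefine $\rho$. What is left of (d) converges at short distances, since the most singular term of \eqref{ssss} is stress-tensor exchange.

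In these graphs the vertices are local. Write $\mathcal K=n^3K/(16\pi^4)$. The star-triangle relation and Symanzik's formula \cite{Sy} give
\begin{align}
K_a&=V\,U^{-2}W^{-4},\qquad\qquad K_d=\frac{\pi^2}{4V}\,N\av{\sigma\sigma\sigma\sigma},\notag\\
K_b&=-\frac{W^{-4}}{2\sqrt\pi}\int_{a+b+c=\frac12}\frac{\Gamma(a)^2\,\Gamma(c)^2\,\Gamma(b)\Gamma(b+\frac12)}{U^{2a}V^{2b}W^{2c}},\label{kernels}\\
K_c&=\frac1{4\sqrt\pi}\int_{a+b+c=\frac52}\frac{\Gamma(a)\Gamma(a-1)\,\Gamma(c)^2\,\Gamma(b-2)\Gamma(b-\frac12)}{U^{2a}V^{2b}W^{2c}}+(U\leftrightarrow W),\notag
\end{align}
with measure $da\,db/(2\pi i)^2$. Let $I[K]$ be the linear extension of $\mathcal J$ to such kernels, and $I_a=I[K_a]$, etc. Then
\begin{equation}\label{L3}
\Lambda_3=n^3\,(2I_a+I_b+2I_c+I_d).
\end{equation}

\section{Eigenvalues}\label{sec:eig}

\subsection{Power-Like Kernels}

We use the notation
\[
t=\tanh\theta,\quad p=t^2,\quad q=1-p,\quad \ell=\log q,\quad \av F=2\int_0^\infty d\theta\,e^{-2s\theta}F.
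\]
Let $a+b+c=\frac52$. Up to a factor independent of the kernel, $\mathcal J$ is the conformal partial wave coefficient of the kernel at $\Delta=s+1$. The kernels \eqref{kernels} are products of tree-level correlators and positive powers of $u$, with negative Regge spin. So the inversion formula \cite{CH} applies:
\[
I=I^t+(-1)^sI^u,\qquad I^t\propto\sin^2(\pi b)\int du\,dv\;\hat g\;u^{-a}v^{-b}.
\]
Here $I^u$ is $I^t$ with $b\leftrightarrow c$, and $u^{1/2}\hat g$ is the block of dimension $s+2$ and spin $s-1$.

\paragraph{The block.} The Laplacian at one point acts on the cross-ratios as $\mathcal D=\partial_z\partial_{\bar z}+\frac12(\partial_z-\partial_{\bar z})/(\bar z-z)$. Blocks of twist one and three, divided by $u^{1/2}$, are annihilated by $\Box_1\Box_2\propto\mathcal Dv\mathcal D$. A solution of this equation that is regular at $z=\bar z$ is fixed by its first two Taylor coefficients in $z$. The twist-one block has the known form \cite{DO}
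\[
h=\av{q\,\Xi_+^{-1/2}},\qquad \Xi=(\bar z-q)(q-z)=pq-pu-qv,\qquad\mathcal Dh=0.
\]
Let $\tilde h$ solve $\mathcal D\tilde h=0$ with $\tilde h=-h\log(1-\bar z)$ at $z=0$. We claim that
\[
\hat g\propto h\log v+\tilde h.
\]
Indeed, $v\mathcal D(h\log v)=[\frac12-(1-z)\partial_z-(1-\bar z)\partial_{\bar z}]h$, which is annihilated by $\mathcal D$. The proposed function vanishes at $z=0$. The Legendre equation for $\bar z^{1/2}h(0,\bar z)$ shows that its $z$-derivative there is $-s^2h/(s^2-\frac14)$. This is the required collinear block.

\paragraph{The integral.} We need Dirichlet's formula
\[
\int du\,dv\,u^{-a}v^{-b}\,\Xi_+^{-1/2}=\sqrt\pi\,\frac{\Gamma(1-a)\Gamma(1-b)}{\Gamma(c)}\,q^{\frac12-a}p^{\frac12-b}.
\]
The factor $\log v$ is produced by $-\partial_b$. At $z=0$ the kernel $\Xi_+^{-1/2}$ is an Abel transform. It turns multiplication by $-\log(1-\bar z)$ into the operator $\M-\log p$ acting on $q^{1-a}p^{1/2-b}$, where
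\[
\M\,p^k=\left[\psi(k+1)-\psi(k+\tfrac12)\right]p^k,\qquad\text{i.e.}\quad\M F=2\int_0^t\frac{F(t')\,dt'}{t+t'}\,.
\]
The two terms with $\log p$ cancel, and we find
\begin{equation}\label{master}
I^t=-\frac{\sin^2\pi b}{4s\sqrt\pi}\,\frac{\Gamma(1-a)\Gamma(1-b)}{\Gamma(c)}\,
\Big\langle\sech\theta\,\big[\psi(1-b)-\psi(c)+\M\big]\,q^{1-a}p^{\frac12-b}\Big\rangle .
\end{equation}
The normalization is fixed by the case $(a,b,c)=(0,\frac12,2)$. There the Feynman integral \eqref{feyn} is elementary and equals $1-s\av{\sech\theta}+(-1)^s\pi s$.

For $b=1,2$ the zero of $\sin^2\pi b$ is compensated by poles. With $\Delta\psi=\psi(\frac12)-\psi(c)$, the limits are
\begin{equation}\label{integer}
\begin{aligned}
b=1:\quad I^t&=\frac{\pi^{3/2}\Gamma(1-a)}{4s\,\Gamma(c)}\left[\Big\langle\frac{q^{1-a}-1}{\sinh\theta}\Big\rangle-\Delta\psi\right],\\
b=2:\quad I^t&=\frac{\pi^{3/2}\Gamma(1-a)}{4s\,\Gamma(c)}\bigg[4s^2+a+(2s^2-\tfrac12+a)\Delta\psi\\
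&\hspace{3.2cm}-\Big\langle\frac{q^{1-a}-1+(1-a)p}{t^3\cosh\theta}\Big\rangle\bigg].
\end{aligned}
\end{equation}
Suppose that $K=v^{-2}k$, where $k$ is regular at $v=0$ and $\mathcal Dk=0$. Then everything in \eqref{integer} cancels except the $s^2$ term. Each power $u^{-a}$ in $k(u,0)$ contributes
\begin{equation}\label{harm}
I^t=\frac{\pi^{3/2}s}2\,\frac{\Gamma(1-a)}{\Gamma(\frac12-a)}\left[\psi(-\tfrac12)-\psi(\tfrac12-a)\right].
\end{equation}
To see the cancellation, use the solutions $k=u^{-a}\big(\frac1{1/2-a}+\frac u{a-1}+v\big)+O(v^2)$.

\subsection{Results for the Graphs}

The eigenvalues are expressed through finite sums. Let $\varepsilon=(-1)^s$, $d_s=4s^2-1$ and
\[
L^{(k)}_s=\sum_{i=1}^s\frac{(-1)^{i-1}}{(2i-1)^k},\qquad L_s=L_s^{(1)},\qquad A_s=\sum_{i=1}^s\frac{(-1)^{i-1}}i\,.
\]
Define
\begin{equation}\label{sums}
\begin{gathered}
Q=1+4\varepsilon sL_s,\qquad P=\zeta_2-4L_s^2,\qquad M=-8\varepsilon\sum_{i=1}^s\frac{L_i+L_{i-1}}{2i-1},\\
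T=8\varepsilon s\Big(L^{(2)}_s+\sum_{i=1}^{s-1}\frac{L_i}i\Big),\qquad
f_s=-\frac\varepsilon s\left[\frac{32}3\big(L^{(3)}_s-L_s^3\big)+8\zeta_2L_s\right],\\
f_0=-64\beta(4)-\frac83\pi^2G,\qquad
\Sigma^\pm=\sum_{i=1}^s\frac{(\pm1)^{s-i}}2\,(f_i\pm f_{i-1}).
\end{gathered}
\end{equation}
Here $\beta(k)=L^{(k)}_\infty$, and $G=\beta(2)$ is Catalan's constant.

For the crossed box, at $(a,b,c)=(0,\frac12,2)$,
\begin{equation}\label{box}
\begin{aligned}
\mathcal J&=Q,&(\partial_a-\partial_c)\mathcal J&=6Q+P+sM-\tfrac18d_sf_s,\\
\partial_c\mathcal J&=T-6Q,&(\partial_b-\partial_c)\mathcal J&=(6+2S)Q+2sM.
\end{aligned}
\end{equation}
For the third-order graphs,
\begin{equation}\label{third}
\begin{aligned}
I_a&=Q+\tfrac12P-\tfrac1{16}(4s^2+1)f_s,\\
I_b&=3Q+\tfrac34(P+sM)+\tfrac1{32}(1-12s^2)f_s+\tfrac s4\Sigma^-,\\
I_c&=2+2sS^{(2)}+\tfrac12P-\tfrac1{16}f_s+\tfrac s4\Sigma^+,\\
I_d&=\frac{\pi^2}4\left[\frac{\pi^2s}2-4sL_s+\varepsilon(8A_{2s}-4A_s-2)-\frac{2(1-\varepsilon)}s\right].
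\end{aligned}
\end{equation}
These are derived in Appendices \ref{app:A}--\ref{app:C}. They hold for all $s\geq0$, with one exception:
\begin{equation}\label{Id0}
I_d\big|_{s=0}=-\frac{\pi^2}2-\frac{3\pi^4}8\,.
\end{equation}
The reason is that \eqref{master} has a pole at $s=a-\frac32$, and only $K_d$ contains $a=\frac32$. So \eqref{Id0} is computed directly, without continuation in spin.

\section{Anomalous Dimensions}\label{sec:res}

\subsection{Order $1/N^3$}

We insert \eqref{L1}, \eqref{L2} and \eqref{L3} into \eqref{BS} and expand, using \eqref{input}, \eqref{box} and \eqref{third}. The leading order gives $\chi=-n/d_s$, which is \eqref{LO}.

The $O(N)$ current is conserved, so $\gamma_1=0$ and $\Pi=\eta(2-\eta)(1+\eta)(3-\eta)$ at $s=1$. This fixes $\rho=n-4n^2+(c_0-4)n^3$, where
\begin{equation}\label{c0}
c_0=-\frac{14}9-\frac{199}{54}\pi^2+2\pi^2\log2-21\zeta_3-\frac{\pi^4}8-\frac{f_0}8\,.
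\end{equation}

We arrive at the main result. \emph{For every $s\ge0$ the anomalous dimension of the non-singlet bilinear operator is the solution $\gamma_s=O(n)$ of}
\begin{multline}\label{main}
(\eta-\gamma_s)(2-\eta-\gamma_s)(2s-1+\gamma_s+\eta)(2s+1+\gamma_s-\eta)\\=4\left(n+R_2n^2+R_3n^3\right)+O(n^4),
\end{multline}
\emph{where $R_2=\frac83S+Q-4$ and}
\begin{equation}\label{R3}
\begin{aligned}
R_3={}&c_0+\Big(2\pi^2-\frac{320}{27}\Big)S+\frac{32}9S^2+\Big(1+\frac{16}3S\Big)Q\\
&+\Big(\frac13-\frac1{d_s}\Big)\Big(\frac{16}3\zeta_2-\frac83S^{(2)}-T\Big)+\Big(\frac34+\frac1{d_s}\Big)P\\
&+\Big(\frac{41}{12}+\frac1{d_s}\Big)sM+\frac{4s^2-19}{32}f_s+\frac s4\left(2\Sigma^++\Sigma^-\right)+I_d\,.
\end{aligned}
\end{equation}

The equation is solved order by order. For the two lowest symmetric operators the coefficients of $n^3=64/(\pi^6N^3)$ are
\begin{align*}
\gamma_0^{(3)}={}&-\tfrac{3026}{243}-\tfrac{2215}{324}\pi^2+\tfrac{16}3\pi^2\log2-56\zeta_3-\pi^4+92\beta(4)+\tfrac{23}6\pi^2G,\\
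\gamma_2^{(3)}={}&-\tfrac{8839064}{759375}-\tfrac{619}{675}\pi^2+\tfrac{16}{15}\pi^2\log2-\tfrac{56}5\zeta_3-\tfrac{\pi^4}{60}+\tfrac{16}3\beta(4)+\tfrac29\pi^2G.
\end{align*}
The numerical coefficients of $\gamma_s$ are:
\begin{center}
\begin{tabular}{c|ccc}
$s$&$1/N$&$1/N^2$&$1/N^3$\\\hline
0&1.08076&$-0.19467$&$-5.4938$\\
2&0.21615&$-0.40648$&$-1.4111$\\
3&0.24703&$-0.14933$&$-1.9473$\\
4&0.25732&$-0.28848$&$-1.6227$\\
$\infty$&0.27019&$-0.19467$&$-1.8812$
\end{tabular}
\end{center}

\subsection{Checks}

\paragraph{Lower orders.} At order $1/N^2$ we get $-512/(27\pi^4)$ for $s=0$, as in \cite{Gr}. For $s=2,3,4$ we get $-696/125$, $-2.04551$ and $-3.9516$ in units of $(8/3\pi^2N)^2$, as in eq.~(A.1) of \cite{MSS}.

\paragraph{Odd powers of $\pi$.} At integer spin both $I^t$ and $I^u$ contain odd powers of $\pi$ multiplied by finite sums. The two parts come from different series of poles. These terms cancel in the sum for every graph.

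\paragraph{Large spin, non-alternating part.} The non-alternating terms of $\Lambda$ that grow linearly in $s$ come from $\Lambda_1$, (c) and (d). Together they are
\[
\pi^2n^3s\left[-2+2(1-G)+\tfrac{\pi^2}8-\tfrac\pi4\right].
\]
By the light-cone bootstrap \cite{LC,CH} they must be due to the exchange of currents, which gives
\[
4\pi^2ns\,{\sum_{j\ \rm even}}'\,(\chi_{S,j}^2-\chi_{T,j}^2).
\]
The prime halves the term $j=0$. The symmetric currents have $\chi_{T,j}=-n/d_j$. The singlets exist for $j\ge2$ and have $\chi_{S,j}=-n/(2j-1)$ \cite{LR}. The sum reproduces the bracket exactly. This tests the $\kappa^2$ term of \eqref{L1} and the weights of (c) and (d).

\paragraph{Large spin, alternating part.} Graphs (a) and (b) give
\[
2I_a^u+I_b^u\to\frac{\pi s}8\left[40+21\zeta_2-\pi^2\log2-\tfrac{21}2\zeta_3-(\pi^2+12)\log(2se^{\gamma_E})\right].
\]
This must equal the $\rho^3$ part of the exchange of non-singlet currents. That exchange involves only lower-order dimensions and OPE coefficients, and gives
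\begin{multline*}
8s\,{\sum_{j\ge0}}'(-1)^j\Big\{\frac{2Q_j}{d_j^2}-\frac1{d_j^3}\Big[2-\frac4{2j-1}-\frac8{2j+1}-\frac1j\\+4\log2-4A_{2j}-2\log(se^{\gamma_E})\Big]\Big\},
\end{multline*}
with $1/j$ omitted at $j=0$. Both expressions equal $8s\,[1.95967-1.07352\log(se^{\gamma_E})]$.

\paragraph{Finite $N$.} The bootstrap of \cite{KPS} gives upper bounds on the dimension \eqref{DT}, which the $O(N)$ models appear to saturate for $N\le10$. The new term removes most of the discrepancy:
\begin{center}
\begin{tabular}{c|ccc}
$N$&to $1/N^2$&to $1/N^3$&\cite{KPS}\\\hline
4&1.258&1.172&1.186(3)\\
5&1.208&1.164&1.157(10)\\
10&1.1061&1.1006&1.1003
\end{tabular}
\end{center}
The remaining differences are much smaller than the last term kept. The bound for $N=20$ lies well above both truncations and does not test them.

\subsection{AdS Masses}

Let $N=kN'$ and keep the singlets of $O(N')$. The dual HS fields are then $k\times k$ matrices, and their $O(k)$ non-singlet components correspond to our currents. Their mass shifts are $\delta m_s^2=\gamma_s(\gamma_s+2s-1)$. Thus \eqref{main} is a prediction for these masses at three loops in $AdS_4$.

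\section{Conclusions}

The non-singlet bilinear operators of the $3d$ vector model are now known to the same order in $1/N$ as the spin field. Three features of $d=3$ made this possible: $C_{\sigma\sigma\sigma}$ vanishes, $\av{\sigma\sigma\sigma\sigma}$ is algebraic, and the inversion integral reduces to a Laplace transform.

Formula \eqref{master} applies to any conformal kernel acting on two nearly free scalars in three dimensions. The natural next step is the singlet sector at $1/N^3$, which needs in addition the kernels that connect $\phi\phi$ to $\sigma\sigma$.

\appendix

\section{Moments, the Crossed Box and Graph (a)}\label{app:A}

\paragraph{Functions.} Define
\[
E=2\theta^2+\Li_2(-\sinh^2\theta)-\zeta_2,\quad Y=\int_0^\theta E\sech\theta\,d\theta,\quad\Omega=\int_\theta^\infty\frac{\ell\,d\theta}{\sinh\theta}\,.
\]
The integral form of $\M$ gives
\[
\M1=2\log2,\quad\M\ell=2\ell\log2+E+\zeta_2,\quad\M(pF)=p\M F-2\int_0^t(t-t')F\,dt'.
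\]
Integrals singular at $\theta=0$ are taken as finite parts with a cut-off in $t$. The basic moments are
\begin{gather*}
\mathcal B=\av{\sech\theta},\qquad\mathcal M=\av{\ell\sech\theta},\qquad\mathcal S=\av{1/\sinh\theta}=2\log2-2S,\\
\mathcal L=\av{\ell/\sinh\theta}=-\tfrac12\mathcal B^2,\qquad
\mathcal E=\av{E\sech\theta}=\tfrac13\partial_s^2\mathcal B-\tfrac16\mathcal B^3-\zeta_2\mathcal B.
\end{gather*}
All reductions below use $\av{F'}=2s\av F-2F(0)$ and $E'=4\theta+2\ell/t$. The closed forms of $\mathcal L$ and $\mathcal E$ follow from their decay at large $s$ and from
\[
\av{F\sech\theta}_s+\av{F\sech\theta}_{s-1}=\av{F/\sinh\theta}_{s-1}-\av{F/\sinh\theta}_s=2\av F_{s-1/2}\,.
\]
With $\hat{\mathcal L}=\mathcal L+3\zeta_2$, the same recurrences give at integer spin
\begin{equation}\label{comb}
\begin{aligned}
\mathcal B-\varepsilon\pi&=-4\varepsilon L_s,&\mathcal E-\varepsilon\pi\hat{\mathcal L}&=sf_s,\\
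\mathcal L+\varepsilon\pi\mathcal B&=2P+\zeta_2,&\mathcal M+\varepsilon\pi\mathcal S&=M.
\end{aligned}
\end{equation}
The constant $f_0$ is the derivative of $\mathcal E-\pi\hat{\mathcal L}$ at $s=0$. For example, \eqref{master} and \eqref{integer} give $I^t=-\mathcal E/4s$ and $I^u=\pi\hat{\mathcal L}/4s$ for $(1,\frac12,1)$. Hence
\begin{equation}\label{kite}
\mathcal J(1,\tfrac12,1)=-\tfrac14f_s\,.
\end{equation}
The combination $24\beta(4)+\pi^2G$ that appears at $s=0$ is familiar from two-loop integrals in large-$N$ QED$_3$.

\paragraph{Crossed box.} At $a=0$ the integral factorizes. With $\bar\alpha=1-\alpha$,
\begin{equation}\label{feyn}
\mathcal J=\frac\pi4\,\frac{\Gamma(b+c-\frac32)^2}{\Gamma(b)^2\Gamma(c)^2}\int_0^1d\alpha\,d\beta\,(\alpha\beta)^{\frac12-b}(\bar\alpha\bar\beta)^{\frac12-c}(1-\alpha-\beta)^s.
\end{equation}
Its exponential generating function is the square of a Whittaker function. So, with $\varsigma=2-b-c$, the ratio $j_s=\mathcal J_s/\mathcal J_0$ obeys
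\[
(s+\varsigma)(s+2\varsigma)j_s=(s-1)(s-1+\varsigma)j_{s-2}-(c-b)(2s-1+2\varsigma)j_{s-1}.
\]
At $(b,c)=(\frac12,2)$ this recurrence and its derivatives are solved by
\[
j=Q,\qquad\partial_cj=T,\qquad(\partial_b-\partial_c)j=2SQ+2sM.
\]
Also $\mathcal J_0=1$, $\partial_b\mathcal J_0=0$ and $\partial_c\mathcal J_0=-6$. This proves three of the relations \eqref{box}.

For $\partial_a-\partial_c$ we differentiate \eqref{master}. In the $u$-channel we write it as $(\partial_a-\partial_b)+(\partial_b-\partial_c)$. The first part follows from \eqref{integer}. The second is $\pi s(6+4\log2-2S)$, from the region $\alpha+\beta>1$ of \eqref{feyn}. The result is
\begin{align*}
-4sI^t&=\av{\sech\theta\,(-qE+6p-2-2p\ell-4t\theta)}\\
&=(2s^2-\tfrac12)\mathcal E+2s(\zeta_2-\mathcal L)-4s^2\mathcal M+24s(s\mathcal B-1),\\
4sI^u/\pi&=(2s^2-\tfrac12)\hat{\mathcal L}+2s\mathcal B+4s^2(\mathcal S+6).
\end{align*}

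\paragraph{Graph (a).} The limit $a\to1$ of \eqref{master} and \eqref{integer} gives
\begin{align*}
-8sI_a^t&=\av{\sech\theta\,(pE+4p-\ell-4t\theta)}\\
&=(2s^2+\tfrac12)\mathcal E+2s(\zeta_2-\mathcal L)+8s(s\mathcal B-1),\\
8sI_a^u/\pi&=(2s^2+\tfrac12)\hat{\mathcal L}+2s\mathcal B+8s^2.
\end{align*}
In both cases \eqref{comb} yields the formulas of the main text.

\section{Graphs (b) and (c)}\label{app:B}

\paragraph{Sums.} We apply \eqref{master} to the residues of \eqref{kernels}. The double poles in $a$ produce, for a function $\varphi(y)$, the series
\[
[\varphi]_\nu=\partial_\delta\sum_{k\ge0}\frac{\Gamma(1+\nu+k+\delta)}{\Gamma(1+\nu)\Gamma(1+k+\delta)}\,\varphi(\nu+k+\delta)\,q^{k+\delta}\Big|_{\delta=0}.
\]
Pascal's rule and the binomial theorem give
\begin{align}
r_\nu&\equiv[1]_\nu=-\sum_{i\ge0}\frac{p^i}{\nu+i+1},\qquad(\nu+1)\Big[\frac{\varphi(y)}y\Big]_{\nu+1}=[\varphi(y+1)]_\nu,\notag\\
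[\varphi]_\nu-p[\varphi]_{\nu+1}&=-\frac{\varphi(\nu)}{\nu+1}-[\varphi(y)-\varphi(y-1)]_{\nu+1},\label{pascal}\\
\sum_{m\ge0}p^m[\varphi]_m&=\sum_{m\ge0}\Big(\varphi'(m)-\varphi(m)\sum_{i>m}\frac{p^i}i\Big).\label{binom}
\end{align}
The functions $e_\nu=[1/(y+1)]_\nu$ satisfy $qe_0=\Li_2(p)-\zeta_2$ and
\begin{equation}\label{erec}
(q\partial_q+\nu+1)e_\nu=r_\nu,\qquad e_\nu+qe_{\nu+1}=\frac{r_\nu}{\nu+1}-\frac1{(\nu+1)^2}\,.
\end{equation}
The second relation gives $\sum p^me_m=E-2\theta^2$. Together with the first it gives
\begin{equation}\label{esum}
\sum_{m\ge0}\frac{p^me_m}{m+\frac12}=\frac{2Y}{t\sech\theta}\,,
\end{equation}
as one sees by multiplying by $t\sech\theta$ and differentiating. Shifted denominators reduce to \eqref{esum} by \eqref{erec}. All other sums below are single sums, either elementary or given by
\[
\sum_{i\ge1}\frac{S_i\,p^i}i=2\theta^2,\qquad\sum_{i\ge1}\big(\psi(i+1)-\psi(1)\big)\frac{p^i}i=-\Li_2(-\sinh^2\theta).
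\]

\paragraph{Graph (b), $t$-channel.} The poles $b=-\frac12-m$ give $8sI_b^t=\av{X_b\sech\theta}$, where
\[
X_b=\sum_{m\ge0}\Big\{\big(\psi(m+\tfrac32)+\M\big)\,qp^{m+1}[\varphi]_m-qp^{m+1}[\varphi\,\psi(y+3)]_m\Big\}
\]
and $\varphi=1/((y+1)(y+2))$. By \eqref{binom},
\begin{gather*}
\sum p^m[\varphi]_m=\frac\ell p,\\
\sum p^m[\varphi\,(\psi(y+3)-\psi(1))]_m=\zeta_2+\frac{2\ell+q\Li_2(-\sinh^2\theta)}p\,.
\end{gather*}
By \eqref{pascal} the tails telescope. For $i\ge1$,
\[
\sum_{m\ge i}p^m[\varphi]_m=ip^i(e_{i-1}-pe_i)+\frac{p^i}i+\sum_{m\ge i}\frac{p^m}{m(m+1)}\,.
\]
Dividing by $i+\frac12$ and summing, with the term $i=0$ included, we get $\sum S_{m+1}p^m[\varphi]_m=Y\cosh\theta/t-E-2q\theta^2/p$. Therefore
\begin{align*}
X_b&=Yt\sech\theta+(3p-1)\ell-3p+4t\theta,\\
8sI_b^t&=-2s^2\av{tY}+(\tfrac14-3s^2)\mathcal E-3s(\zeta_2-\mathcal L)+6s^2\mathcal M-24s(s\mathcal B-1).
\end{align*}

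\paragraph{Graph (b), $u$-channel.} Only the double poles $c=0,-1$ contribute:
\begin{multline*}
8\pi sI_b^u=\partial_\epsilon\,\sin^2\pi\epsilon\sum_{\nu=\epsilon,1+\epsilon}\frac1{\nu(\nu-1)}\Big\langle\sech\theta\,\Big\{\big(\psi(\nu-1)+\M\big)qt^{2\nu-3}r_\nu\\-qt^{2\nu-3}[\psi(y+\tfrac12)]_\nu\Big\}\Big\rangle\Big|_{\epsilon=0}.
\end{multline*}
Let $\varphi=\psi(y+\frac12)-\psi(\frac12)$. By \eqref{pascal},
\[
\sigma_\nu\equiv[\varphi]_\nu-p[\varphi]_{\nu+1}=-\frac{\varphi(\nu)}{\nu+1}-\int_0^1dw\,w^{\nu-\frac12}\,r_{\nu+1}\big|_{q\to wq}\,.
\]
In particular $\sigma_0=-\ell/p-\Omega\cosh\theta$. At $p=0$,
\[
\sigma_1=-\tfrac38\zeta_2,\quad\partial_\nu\sigma|_{\nu=0}=k_0-\tfrac92\zeta_2-2,\quad\partial_p\partial_\nu\sigma|_{\nu=0}=\tfrac12k_0+\tfrac34\zeta_2+\tfrac14,
\]
where
\[
k_0=\frac12\,\partial_\nu\sum_{i\ge1}\frac{\Gamma(\nu+\frac12)\Gamma(i)}{(\nu+i)\,\Gamma(\nu+\frac12+i)}\bigg|_{\nu=0}=-\frac{\pi^2}2\log2-\frac{21}4\zeta_3\,.
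\]
Up to terms that give no pole in $\epsilon$, the integrand is $t^{2\epsilon}$ times
\[
\frac1\epsilon\left(\frac{3-\Omega\cosh\theta}{\sinh^3\theta}+\frac2{\sinh\theta}\right)+\sech\theta\left(\frac{3+k_0}{t^3}+\frac{1+\frac34\zeta_2-\frac12k_0}t\right).
\]
Its simple pole gives
\[
8sI_b^u/\pi=-2s^2\big(\av{\Omega/t}-k_0\big)+(3s^2-\tfrac14)\hat{\mathcal L}+3s\mathcal B+6s^2(\mathcal S+4).
\]

\paragraph{Graph (c), $t$-channel.} The poles $b=\frac12-m$ contribute $-\av{X_c\sech\theta}/16s$. For $m=0$ the parallel and crossed graphs cancel, except for the residue at $a=1$, which equals $\frac43E$. Thus
\[
X_c=\frac43E+\sum_{m\ge1}\frac{(\psi(m+\frac12)+\M)\,p^mr_{m-1}-p^m[\psi(y+2)]_{m-1}}{(m+\frac12)(m+\frac32)}\,.
\]
Write $\psi(y+2)=\psi(y+1)+1/(y+1)$. By \eqref{pascal},
\[
p^m[\psi(y+1)]_{m-1}=\sum_{i\ge m}\frac{p^i}i\Big(\frac1i-\psi(m)\Big).
\]
The harmonic sums then cancel:
\begin{align*}
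X_c&=\frac43E-\sum_{i\ge1}\frac{p^i}i\Big(\frac29-\frac2{6i+3}+\frac8{6i+9}\Big)-\sum_{m\ge1}\frac{p^me_{m-1}}{(m+\frac12)(m+\frac32)}\\
&=\frac{2Y}{p\sinh\theta}-\frac{2qE}p+\frac{16\theta}{t^3}+\frac{4\ell-16}p-\frac{4\theta}t+4.
\end{align*}
The poles at integer $b$ form a function $v^{-2}k$ with $\mathcal Dk=0$, so \eqref{harm} applies. The remaining integral over $a$ is
\[
\Gamma(-\tfrac32)\big[\psi(-\tfrac12)-\psi(y+2)\big]_{-5/2}\Big|_{p=0}=2\Gamma(-\tfrac32)\sum_{k\ge1}\frac{(-1)^k}{(k-\frac32)^2}\,,
\]
and it contributes $\pi^2s(1-G)$ to $I^t_c$. In total,
\[
-16sI_c^t=4s^2\big(\av{Y/t}+4\pi^2G\big)+\mathcal E+4s(\zeta_2-\mathcal L)-32s^2S^{(2)}-32s.
\]

\paragraph{Graph (c), $u$-channel.} Only the simple pole of the crossed graph contributes. By \eqref{integer}, $16sI_c^u/\pi$ is $\av{(\Phi-4)/\sinh\theta}$ minus its value at $s=0$, where
\[
\Phi=\int\frac{da}{2\pi i}\,\frac{\pi^2}{\sin^2\pi a}\,\frac{q^{1-a}}{a^2-\frac14}=q(2\ell+4)+2p\,\Omega\sech\theta.
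\]
The contour encloses $a=0,-1,\dots$. Hence
\[
16sI_c^u/\pi=-4s^2\av{t\Omega}+\hat{\mathcal L}+4s\mathcal B.
\]

\paragraph{Integer spin.} It remains to show that
\begin{equation}\label{Sig}
\begin{aligned}
\av{tY}+\varepsilon\pi\big(\av{\Omega/t}-k_0\big)&=-\Sigma^-,\\
\av{Y/t}+4\pi^2G+\varepsilon\pi\av{t\Omega}&=-\Sigma^+.
\end{aligned}
\end{equation}
Both sides obey the same recurrence in $s$. This follows from \eqref{comb}, from $\av Y=\mathcal E/2s$ and $\av\Omega=-\hat{\mathcal L}/2s$, and from $t(e^{2\theta}+1)=e^{2\theta}-1$. Both sides vanish at $s=0$, where
\begin{align*}
\av{tY}&=-\tfrac74\pi\zeta_3,&\av{\Omega/t}&=k_0+\tfrac74\zeta_3,\\
\av{Y/t}&=7\pi\zeta_3-4\pi^2G,&\av{t\Omega}&=-7\zeta_3.
\end{align*}
To get these values, integrate by parts once. The $\Omega$-integrals become derivatives of the Beta function. In the $Y$-integrals, use the Mellin--Barnes representation of $\Li_2$ together with
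\[
\int_0^\infty\frac{\theta^2\log\cosh\theta}{\cosh\theta}\,d\theta=\frac\pi8(14\zeta_3+\pi^2\log2),\qquad\int_0^\infty\frac{\theta^2\log\sinh\theta}{\cosh\theta}\,d\theta=\pi^2G.
\]
Equations \eqref{comb} and \eqref{Sig} give $I_b$ and $I_c$.

\section{Graph (d)}\label{app:C}

We omit the factor $\pi^2/4$ and refer to the three terms of \eqref{ssss}, divided by $V$.

\paragraph{Spins $s\ge1$.} The first two terms add up to $v^{-2}k$ with $k=(1-u-v)u^{-3/2}+u-v-1$, which obeys $\mathcal Dk=0$. By \eqref{harm} they give $I^t=\frac12\pi^2s-\pi s$. In the third term the operator $\M$ drops out of \eqref{master}, leaving $I^t=-\av{\sech^2\theta}/s$.

The first term has no $u$-channel discontinuity. In the other two, single monomials diverge. We multiply the kernel by $(V/W)^{2\epsilon}$; the poles in $\epsilon$ cancel and leave
\[
I^u=s\mathcal B-2\qquad\text{and}\qquad I^u=4\log2+\frac1s\Big\langle\frac1{1+\cosh\theta}\Big\rangle,
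\]
respectively. Finally,
\[
\frac{\av{\sech^2\theta}}{2s}=\frac1s-2\varepsilon(\log2-A_s),\qquad\frac1{2s}\Big\langle\frac1{1+\cosh\theta}\Big\rangle=\frac1s-4(\log2-A_{2s}).
\]
This gives $I_d$ in \eqref{third}.

\paragraph{Spin zero.} Each term of \eqref{ssss} is minus the trace of four fermion propagators $\gamma\cdot x/|x|^3$. The first two are chains, and Fourier transformation gives $-\pi^2/2$ and $-2$.

In the third, write two of the propagators as derivatives of $1/|x|$ and use
\[
\int\frac{d^3x_3}{|x_{13}||x_{23}||x_{34}|}=-4\pi\log\big(|x_{12}|+|x_{14}|+|x_{24}|\big)+\text{const}.
\]
Set $|x_{12}|=1$, $r=|x_{14}|$ and $r'=|x_{24}|$. For $s=0,1$ the trace reduces to
\[
I=-2\int_{|r-r'|<1<r+r'}dr\,dr'\,\frac{1+r'-r}{r\,r'^2}\,(r'^2-r^2)^s.
\]
At $s=1$ this equals $-4$, in agreement with the inversion formula. At $s=0$ it equals $-\pi^2$. The three contributions add up to \eqref{Id0}.

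\end{document}
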